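\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\T}{\mathcal T}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\I}{\mathcal I}
\renewcommand{\P}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{\operatorname{im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Main theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Coherency and two half-lines]{A short proof of the coherency theorem for monoids of transformations and partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Monoid, Coherency, Subact, Transformation monoid, Partition monoid}
\subjclass[2020]{20M30, 20M18, 20M20}

\begin{abstract}
Right coherency of a monoid asks that finite presentability of right acts pass to finitely generated subacts; weak right coherency asks this only for subacts of the monoid itself. Brookes, Gould and Ru\v{s}kuc proved that the full transformation, partial transformation, symmetric inverse and partition monoids on an infinite set have the weak property on both sides and the strong property on neither. We give a short proof of their theorem. The failure of coherency comes down to the fact that two opposite half-lines in $\Z$ meet in a finite set, which can be made arbitrarily large by translating one of them.
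\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $S$ be a monoid. One calls $S$ \emph{right coherent} when, in each finitely presented right $S$-act, all finitely generated subacts are finitely presented. One calls it \emph{weakly right coherent} when all its finitely generated right ideals are finitely presented as acts. There are dual left-handed notions. The definitions are modelled on coherency for rings, and also arise in the model theory of acts; see \cite{gould92}.

Groups \cite{gould92} and free monoids \cite{GHR} are right coherent, while free inverse monoids of rank at least $2$ are not \cite{GH}. Further examples of both kinds appear in \cite{DGHRZ}. For the classical monoids of transformations and partitions the question was settled by Brookes, Gould and Ru\v{s}kuc \cite{BGR}. Our purpose is to give a simpler proof of their result, which is the combination of Theorems~\ref{thm:weak} and~\ref{thm:non} below.

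\begin{mainthm}
Suppose that $X$ is infinite, and that $S$ is the full transformation monoid $\T_X$, the partial transformation monoid $\PT_X$, the symmetric inverse monoid $\I_X$ or the partition monoid $\P_X$. Then $S$ is weakly right coherent and weakly left coherent, but it is not right coherent and not left coherent.
\end{mainthm}

By a theorem of Gould \cite{gould92}, right coherency amounts to the finite generation of two kinds of object: annihilator congruences, and intersections of monogenic subacts. Most of the work in \cite{BGR} goes into showing that a certain annihilator is not finitely generated. This involves four conditions on a triple of elements, an explicit infinite generating set for the annihilator, and an induction along sequences of elementary transitions. Gould and Johnson \cite{GJ} later surveyed such obstructions and found new ones; for the four monoids above they rely on the criterion of \cite{BGR}.

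We use an intersection instead. We keep from \cite{BGR} the right congruence determined by the shift of $\Z$ (congruences generated by a pair $(1,a)$ already occur in \cite{GH}), and the reduction of all four monoids to the symmetric inverse monoid by embeddings. The new ingredient is the choice of two subacts, generated by the partial identities on two opposite half-lines. A counting argument shows that their intersection is not finitely generated, and no annihilator has to be computed.

For the weak properties we show, as in \cite{BGR}, that two principal one-sided ideals meet in a principal ideal or not at all. On the right, separate constructions of a generator for transformations and for partitions are replaced by one argument. It uses the familiar order-theoretic device of obtaining a meet as the join of all lower bounds.

Section~\ref{sec:prelim} fixes notation and states Gould's theorem, the only result on coherency that our proof assumes. Section~\ref{sec:weak} treats weak coherency. Section~\ref{sec:half} contains the half-line argument, and Section~\ref{sec:non} applies it.

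\section{Preliminaries}\label{sec:prelim}

\subsection{Acts and coherency}
A \emph{right $S$-act} is a set on which the monoid $S$ acts on the right, with $1$ acting trivially. A \emph{subact} is a subset closed under the action. It is \emph{finitely generated} if it equals $YS$ for a finite, possibly empty, set $Y$. A \emph{right congruence} on $S$ is an equivalence $\rho$ preserved by right multiplication. Writing $[s]$ for the $\rho$-class of $s$, the rule $[s]t=[st]$ makes $S/\rho$ a right $S$-act.

\begin{thm}[{Gould \cite[Corollaries 3.3 and 3.4]{gould92}}]\label{thm:gould}
Let $S$ be a monoid.
\begin{enumerate}
\item[(i)] $S$ is weakly right coherent if and only if, for all $a,b\in S$, the right ideal $aS\cap bS$ and the right congruence $r(a)=\{(u,v)\mid au=av\}$ are finitely generated.
\item[(ii)] If $S$ is right coherent and $\rho$ is a finitely generated right congruence on $S$, then the subact $[a]S\cap[b]S$ of $S/\rho$ is finitely generated for all $a,b\in S$.
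\end{enumerate}
\end{thm}

The left-handed statements follow by passing to the opposite monoid $S^{\mathrm{op}}$.

\subsection{Transformation monoids}\label{ss:tran}
Let $X$ be a non-empty set. The monoid $\PT_X$ consists of all partial maps $X\to X$, composed from left to right. Its submonoids $\T_X$ and $\I_X$ consist of the everywhere defined maps and of the injective maps, respectively. Inversion is an anti-automorphism of $\I_X$.

Put $\widehat X=X\cup\{\infty\}$, where $\infty\notin X$. We regard a partial map on $X$ as a full map on $\widehat X$, which sends $\infty$ and all points outside the domain to $\infty$. Thus $\PT_X$ is the monoid of all maps $\widehat X\to\widehat X$ fixing $\infty$. \emph{Images and kernels are always taken in $\widehat X$}:
\[
\im\alpha=\widehat X\alpha,\qquad
\ker\alpha=\{(x,y)\in\widehat X\times\widehat X\mid x\alpha=y\alpha\}.
\]
All three monoids are \emph{regular}: for each element $\beta$ there is an element $\delta$ of the same monoid with $\beta\delta\beta=\beta$. One obtains $\delta$ by choosing a preimage for each point of $\im\beta$.

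\subsection{Partition monoids}\label{ss:part}
The elements of $\P_X$ are the set partitions of $X\cup X'$, where the top row $X$ and the bottom row $X'=\{x'\mid x\in X\}$ are disjoint. To form $\alpha\beta$, stack $\alpha$ on $\beta$, identifying the bottom row of $\alpha$ with the top row of $\beta$. Then merge overlapping blocks into connected components, and delete the middle row. Exchanging the two rows gives an anti-automorphism $\alpha\mapsto\alpha^*$.

For $\alpha\in\P_X$, let $\ker\alpha$ be the equivalence that $\alpha$ induces on $X$, and let $N(\alpha)$ be the set of blocks of $\alpha$ contained in $X$. Conversely, given an equivalence $\kappa$ on $X$ and a set $N$ of $\kappa$-classes, let $\pi(\kappa,N)$ be the partition with blocks
\[
A\text{ and }A'\quad\text{for }A\in N,\qquad\qquad
A\cup A'\quad\text{for every other $\kappa$-class }A.
\]
Then $\ker\pi(\kappa,N)=\kappa$ and $N(\pi(\kappa,N))=N$. Stacking $\beta$ on its mirror image shows that $\beta\beta^*=\pi(\ker\beta,N(\beta))$.

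To treat the four monoids together, we set $N(\alpha)=\varnothing$ when $\alpha$ is an element of $\T_X$, $\PT_X$ or $\I_X$.

\section{Weak coherency of the four monoids}\label{sec:weak}

In this section $X$ is any non-empty set, and $S$ is one of $\T_X$, $\PT_X$, $\I_X$ and $\P_X$. We need the usual description of divisibility in $S$ (compare \cite{GM,FL}), and include a proof for completeness.

\begin{lemma}\label{lem:div}
The monoid $S$ is regular, and the following hold for $\alpha,\beta\in S$.
\begin{enumerate}
\item[(i)] $\alpha\in\beta S$ if and only if $\ker\beta\subseteq\ker\alpha$ and $N(\beta)\subseteq N(\alpha)$.
\item[(ii)] Provided $S\neq\P_X$, we have $\alpha\in S\beta$ if and only if $\im\alpha\subseteq\im\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The forward implications are immediate from the definitions of the products.

Suppose $S\ne\P_X$, and choose $\delta\in S$ with $\beta\delta\beta=\beta$. Each pair $(x\beta\delta,x)$ lies in $\ker\beta$, so $\ker\beta\subseteq\ker\alpha$ gives $\beta\delta\alpha=\alpha$. The map $\delta\beta$ fixes $\im\beta$ pointwise, so $\im\alpha\subseteq\im\beta$ gives $\alpha\delta\beta=\alpha$.

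Now suppose $S=\P_X$, with $\ker\beta\subseteq\ker\alpha$ and $N(\beta)\subseteq N(\alpha)$. Stack $\beta\beta^*=\pi(\ker\beta,N(\beta))$ on $\alpha$. The middle copy of each $\ker\beta$-class $A$ lies in a single block of $\alpha$, so no two blocks of $\alpha$ are merged. If $A\notin N(\beta)$, the top copy of $A$ is attached to that block. If $A\in N(\beta)$, the top copy is a component by itself, and $A$ is also a block of $\alpha$. Hence $\beta\beta^*\alpha=\alpha$. Taking $\alpha=\beta$ shows that $\P_X$ is regular.
\end{proof}

\begin{thm}\label{thm:weak}
Each of $\T_X$, $\PT_X$, $\I_X$ and $\P_X$ is weakly right coherent and weakly left coherent.
\end{thm}

\begin{proof}
We verify the conditions of Theorem~\ref{thm:gould}(i) and their duals. Annihilators are dealt with by the standard argument for regular monoids (see \cite[Corollary 3.3]{BGR}). If $aba=a$, then $(1,ba)\in r(a)$. This pair generates $r(a)$, because $au=av$ gives $u\sim bau=bav\sim v$ in any right congruence $\sim$ containing it. The left-handed argument is dual.

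It remains to show that two principal ideals on the same side have empty or principal intersection. Since $\I_X$ and $\P_X$ have anti-automorphisms, one side suffices for each of them. Let $\alpha,\beta\in S$.

\emph{Left ideals of $\T_X$, $\PT_X$ and $\I_X$.} Put $Y=\im\alpha\cap\im\beta$. By Lemma~\ref{lem:div}(ii), $S\alpha\cap S\beta=S\gamma$ for any $\gamma\in S$ with image $Y$. In $\PT_X$ and $\I_X$, take the partial identity on $Y\cap X$. In $\T_X$, take any map of $X$ onto $Y\cap X$; if the latter set is empty, then so is $S\alpha\cap S\beta$.

\emph{Right ideals of $\T_X$, $\PT_X$ and $\P_X$.} Suppose that $U=\alpha S\cap\beta S$ is non-empty, and put
\[
\kappa=\bigcap_{\mu\in U}\ker\mu,\qquad N=\bigcap_{\mu\in U}N(\mu).
\]
There is $\gamma\in S$ with $\ker\gamma=\kappa$ and $N(\gamma)=N$. Indeed, in $\P_X$ each member of $N$ is a class of every $\ker\mu$, hence of $\kappa$, and we take $\gamma=\pi(\kappa,N)$. In $\PT_X$ and $\T_X$ we send each $\kappa$-class to one of its own points, choosing $\infty$ in the class of $\infty$. When $S=\T_X$ that class is $\{\infty\}$, so $\gamma\in\T_X$ as required.

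By Lemma~\ref{lem:div}(i), $U\subseteq\gamma S$. Also $\ker\alpha\subseteq\ker\mu$ and $N(\alpha)\subseteq N(\mu)$ for all $\mu\in U$, so $\ker\alpha\subseteq\kappa$ and $N(\alpha)\subseteq N$. Thus $\gamma\in\alpha S$, and likewise $\gamma\in\beta S$. Therefore $U=\gamma S$.
\end{proof}

\section{Intersections of subacts}\label{sec:half}

In this section $X$ is infinite, and $S$ is any monoid having $\I_X$ as a submonoid (with the same identity). After relabelling we may assume that $\Z\subseteq X$. Let $g$ be the permutation of $X$ which adds $1$ to each integer and fixes all other points. For $A\subseteq\Z$, let $e_A\in\I_X$ be the identity map with domain $A$. Then $g$ is a unit of $S$, and
\begin{equation}\label{eq:rules}
e_Ae_B=e_{A\cap B},\qquad g^{-k}e_Ag^k=e_{A+k}\qquad(A,B\subseteq\Z,\ k\in\Z).
\end{equation}
The sets
\[
[s]=\{g^ks\mid k\in\Z\}\qquad(s\in S)
\]
are the classes of a right congruence $\rho$ on $S$. It is generated by the single pair $(1,g)$, since multiplying this pair on the right by $g^ks$ gives $(g^ks,g^{k+1}s)$.

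\begin{lemma}\label{lem:member}
For $s\in S$ and $A\subseteq\Z$, we have $[s]\in[e_A]S$ if and only if $e_{A+k}s=s$ for some $k\in\Z$. In particular, for $C\subseteq\Z$, we have $[e_C]\in[e_A]S$ if and only if $C$ is contained in a translate of $A$.
\end{lemma}

\begin{proof}
The condition $[s]\in[e_A]S$ says that $s\in g^{-k}e_AS$ for some $k$. By \eqref{eq:rules}, $g^{-k}e_AS=e_{A+k}S$, and $e_{A+k}$ is idempotent. This gives the first assertion. The second follows, as $e_{A+k}e_C=e_C$ means $C\subseteq A+k$.
\end{proof}

\begin{thm}\label{thm:half}
If $X$ is infinite, then no monoid having $\I_X$ as a submonoid is right coherent or left coherent.
\end{thm}

\begin{proof}
With the notation above, let
\[
A=\{0,1,2,\dots\},\qquad B=\{\dots,-2,-1,0\},\qquad U=[e_A]S\cap[e_B]S.
\]
Suppose that $U$ is generated by $[s_1],\dots,[s_m]$. By Lemma~\ref{lem:member}, for each $i$ there are $k,l\in\Z$ with $e_{A+k}s_i=s_i=e_{B+l}s_i$. Hence $e_{F_i}s_i=s_i$, where $F_i=(A+k)\cap(B+l)$ is \emph{finite}. Put $F=F_1\cup\dots\cup F_m$. Then $e_Fs_i=s_i$ for all $i$, and so
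\[
U\subseteq[e_F]S.
\]
Now let $n=|F|$ and $C=\{0,1,\dots,n\}$. Since $C\subseteq A$ and $C\subseteq B+n$, Lemma~\ref{lem:member} gives $[e_C]\in U$. But $C$ is too large to lie in a translate of $F$, so the same lemma gives $[e_C]\notin[e_F]S$. This contradiction shows that $U$ is not finitely generated. By Theorem~\ref{thm:gould}(ii), $S$ is not right coherent.

As $\I_X$ is isomorphic to its opposite, the same applies to $S^{\mathrm{op}}$. Hence $S$ is not left coherent.
\end{proof}

\section{The four monoids are not coherent}\label{sec:non}

We finish with the standard embeddings, used for the same purpose in \cite[Theorem 5.1]{BGR}.

\begin{thm}\label{thm:non}
If $X$ is infinite, then none of $\T_X$, $\PT_X$, $\I_X$ and $\P_X$ is right coherent or left coherent.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:half} it is enough to find a copy of $\I_X$ as a submonoid of each. By \ref{ss:tran} we have a chain of submonoids $\I_X\leq\PT_X\leq\T_{\widehat X}$, and $\T_{\widehat X}\cong\T_X$ because $|\widehat X|=|X|$. To embed $\I_X$ in $\P_X$, send $\alpha$ to the partition whose non-singleton blocks are the sets $\{x,(x\alpha)'\}$, for $x\in X$ in the domain of the partial bijection $\alpha$.
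\end{proof}

This completes the proof of the Main theorem. We close by noting that the method also gives the forbidden subsemigroup found in \cite{BGR}.

\begin{rem}
Take $X=\Z$, and let $P$ be the submonoid of $\I_\Z$ generated by $g$, $g^{-1}$ and $e_{\Z\setminus\{0\}}$. This is the monoid $P(g,h,e)$ of \cite[Proposition 4.1]{BGR}, and it contains $e_A$ for every cofinite $A\subseteq\Z$. Suppose that $P$ is a subsemigroup of a monoid $S$, and write $u=g^0$ for the identity of $P$. Let $\rho$ be the right congruence generated by $(u,g)$. Its classes are the sets $\{g^ks\mid k\in\Z\}$ for $s\in uS$, and singletons outside $uS$. So Lemma~\ref{lem:member} holds for cofinite sets, with the same proof. Put
\[
A=\Z\setminus\{0,1\},\qquad B=\Z\setminus\{0,2\},\qquad C_n=A\cap(B+n).
\]
Each $(A+k)\cap(B+l)$ is a translate of $C_{l-k}$, so the lemma gives
\[
[e_A]S\cap[e_B]S=\bigcup_{n\in\Z}[e_{C_n}]S.
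\]
If $[e_{C_n}]\in[e_{C_m}]S$, then $\{k,k+1,m+k,m+k+2\}\subseteq\{0,1,n,n+2\}$ for some $k$. For $n\geq4$ the right-hand set has exactly one pair at distance $1$ and one at distance $2$, which forces $k=0$ and $m=n$. Thus no finite subunion suffices, and $S$ is not right coherent. Since $P$ is closed under inversion, $S$ is not left coherent either. This recovers \cite[Corollary 4.4]{BGR}. We make no claim about the more general criterion \cite[Theorem 4.3]{BGR}, which the Main theorem does not require.
\end{rem}

\end{document}
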